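\documentclass[12pt]{article}
\usepackage[letterpaper,textwidth=14.5cm,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Gordian unlinks in the\\ropelength problem with length trading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A link is thickly embedded if its open radius-$\tfrac12$ normal disk bundle is embedded. An isotopy through such links is thick if the total length never exceeds its initial value, so that the components are free to trade length. We prove that there is a thickly embedded unlink which no thick isotopy can split. The previously known thickly embedded Gordian unlinks require the length of each component to be fixed. We deduce that for every sufficiently large $n$, ropelength has a local, non-global minimum in the isotopy class of the $n$-component unlink.
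\end{abstract}

\section{Introduction}

A link tied in real rope has a length and a thickness, and these can prevent a deformation that is topologically possible. The link is then called \textit{Gordian}. In 2015, Coward and Hass \cite{CH} found a split link that cannot be split if each component keeps its length. Under the same rule, Ayala and Hass \cite{AH} showed that even an unlink can be Gordian. In both examples a short ring surrounds some other strands, and the proof starts from the assumption that this ring cannot grow.

The ropelength problem constrains only the sum of the lengths, so one component may grow at the expense of another. This is called \textit{length trading}. It is the setting of the theory of ropelength criticality \cite{CFKS}, and the setting in which Kusner and Kusner \cite{KK} place the Gordian unknot and unlink problems. Behind these problems lies the hope of untangling every trivial knot or link by decreasing an energy \cite{FHW}, which would give a variational approach to the topology of the space of unlinks \cite{BH}. Bauermeister \cite{B} constructed the first split link that is Gordian with length trading. His example contains Hopf links, which limit how much length the other components can hand to the ring. An unlink has no non-trivial sublink to play this role. We show that a Gordian unlink with length trading exists nevertheless.

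Section~\ref{s:results} states the results and Section~\ref{s:overview} compares them with earlier work. Section~\ref{s:prelim} contains definitions and standard tools. Section~\ref{s:bounds} proves a sharp bound for the length of a ring around eight strands. Section~\ref{s:harness} introduces a family of unlinks and studies their topology, and Section~\ref{s:exists} shows that this family contains a Gordian unlink.

\section{Main results}\label{s:results}

The terms used here are those of Definition~\ref{d:basic}.

\begin{result}[Theorem~\ref{t:main}]
There are a thickly embedded unlink $L$ with at least two components and a number $\delta>0$ such that every isotopy through thickly embedded links from $L$ to a separated link passes through a link of total length greater than $\len(L)+\delta$.
\end{result}

So $L$ cannot be brought to the standard position, and it cannot even be taken apart into two pieces. No constraint is placed on the individual lengths, and none on curvature beyond what thickness implies.

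\begin{result}[Theorem~\ref{t:min}]
For every sufficiently large $n$, the isotopy class of the $n$-component unlink contains a local minimum for ropelength which is a sink and is not a global minimum. In particular, it contains a Gordian pair.
\end{result}

Thus no procedure that decreases ropelength continuously can untangle all unlinks. The proof gives a very large number of components, which we have not estimated. It does not settle the case of two components, nor the existence of a Gordian unknot.

\section{Overview of existing results about Gordian pairs}\label{s:overview}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.7cm}|p{3.1cm}|p{3.1cm}|p{3.1cm}|}
\hline
& Any Gordian pair & Split link & Unlink\\\hline
Without length trading & Coward--Hass \cite{CH} & Coward--Hass \cite{CH} & Ayala--Hass \cite{AH}\\\hline
With length trading & Kusner--Kusner \cite{KK} & Bauermeister \cite{B} & Section~\ref{s:exists}\\\hline
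\end{tabular}
\caption{Gordian examples among thickly embedded links, up to isotopy.}\label{tab}
\end{table}

Table~\ref{tab} lists the known examples in the standard model of rope. The Gordian pair of Kusner and Kusner consists of two global minimizers in a non-trivial link type. They have also announced Gordian unlinks without length trading; see \cite{AH,B}. Ayala \cite{A1,A2} treats unlinks and unknots in a thinner model with an additional curvature constraint. For the standard unknot there are numerical candidates \cite{PPS}. Kusner and Sullivan \cite{KS} have announced ropelength-critical unlinks, but a critical link need not be a local minimum.

Bauermeister \cite{B} also finds non-global local minima in every two-component link homotopy class, including the trivial one. These belong to the Gehring problem, where a component may pass through itself. They traverse circles several times and are not embedded.

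We use several ideas from these papers. Bounding the length of a ring by means of a cone is the method of \cite{CKS,CH}. Using a tight ring as a clamp, and following it by an open and closed argument, comes from \cite{AH}. Repeating a part of the configuration in order to gain a surplus of length is related to the repeated circles in \cite{B}. The new ingredient is a mechanism that keeps rings tight when only the total length is bounded.

\section{Preliminaries}\label{s:prelim}

\begin{defin}\label{d:basic}
A $\mathcal C^1$ link in $\R^3$ is \textit{thickly embedded} if its open radius-$\frac12$ normal disk bundle is embedded. Its ropelength $\len(L)$ is the sum of the lengths of its components. A \textit{$\delta$-isotopy} is an isotopy $L_t$ through thickly embedded links with $\len(L_t)\le\len(L_0)+\delta$ for all $t$. A \textit{thick isotopy} is a $0$-isotopy.

A link is \textit{separated} if it is the union of two non-empty sublinks with disjoint convex hulls. A thickly embedded link is a \textit{local minimum} if no sufficiently $\mathcal C^0$-close thickly embedded link is shorter, and a \textit{sink} if no thick isotopy shortens it. Two isotopic thickly embedded links form a \textit{Gordian pair} if neither can be reached from the other by a thick isotopy.
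\end{defin}

The letters $C$ and $c$ denote positive absolute constants which may change from line to line, and $C_\eps$ may also depend on $\eps$. We use the following facts about a thickly embedded link $L$; see \cite{CKS} and \cite[Lemma 3.1]{DDS}.

\begin{itemize}
\item[(T1)] The curvature of $L$ is at most $2$. Components have length at least $\pi$ and mutual distance at least $1$. The length of $L$ inside any set is at most $C$ times the volume of the $1$-neighborhood of that set.
\item[(T2)] If $p,q\in L$ and $|p-q|<1$, the ball with diameter $pq$ meets $L$ in a single arc, which is monotone in the direction $q-p$. We call such an arc \textit{short}. Its convex hull lies in the normal disk bundle over the arc, since the hull is closer than $\frac12$ to the arc and meets the normal planes at $p$ and $q$ only in $p$ and $q$.
\item[(T3)] Thickly embedded links of bounded length in a bounded region form a $\mathcal C^1$-compact set when parametrized with constant speed. Uniform convergence of thickly embedded links implies $\mathcal C^1$ convergence of these parametrizations, convergence of lengths, and eventually ambient isotopy by small isotopies.
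\end{itemize}

\begin{lem}\label{l:connect}
If thickly embedded links $L_j$ converge to $L$, then $L_j$ and $L$ are joined by an isotopy through thickly embedded links of length at most $\len(L)+o(1)$.
\end{lem}
\begin{proof}
Interpolate linearly between constant speed parametrizations. The resulting links are $\mathcal C^1$-close to $L$ and have curvature at most $2+o(1)$. Thickness is the smaller of twice the least radius of curvature and the length of the shortest chord that is perpendicular at both ends \cite{CKS}. Such chords subconverge to perpendicular chords of $L$, and the curvature bound keeps them from shrinking to points. So the thickness is at least $1-o(1)$, and a dilation by $1+o(1)$ restores it.
\end{proof}

We fix a reduced word $w(x,y,t)$ which begins with $y$, ends with $x$, contains every reduced word of length two, and has the property that
\begin{equation}\label{e:S3}
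w\big((12),(23),(12)\big)\in S_3\quad\text{conjugates $(23)$ to $(12)$.}
\end{equation}
The last condition can be arranged by inserting a suitable middle factor. Put
$$Z(x,y,t)=x\,w(x^2,y^2,t^2)\,y\,w(x^2,y^2,t^2)^{-1}.$$

\begin{lem}\label{l:whitehead}
The word $Z(x,y,t)$ lies in no proper free factor of the free group $F(x,y,t)$. For $j\ne0$, the word $Z(x,y,m^jxm^{-j})$ lies in no proper free factor of $F(x,y,m)$.
\end{lem}
\begin{proof}
The Whitehead graph of a cyclically reduced word has the generators and their inverses as vertices, and an edge from $a$ to $b^{-1}$ for each cyclic subword $ab$. If the word lies in a proper free factor, this graph is disconnected or has a cut vertex \cite{St}. For the first word the graph is complete. For the second it is complete on $x^{\pm1},y^{\pm1}$, and each of $m^{\pm1}$ is adjacent to both $x$ and $x^{-1}$.
\end{proof}

To build links we use \textit{tubes}, by which we mean embedded tubes of radius $10$ around curves of curvature at most $\frac1{100}$. A tube has room for up to eight parallel strands, together with rings around them. A \textit{band} is a narrow strip whose two edges are strands of the link. The next lemma is a form of the construction of Kolmogorov and Barzdin \cite{KB}.

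\begin{lem}\label{l:route}
Place a square array of about $j$ points, with a fixed large spacing, in the middle of each face of a cube of side $C\sqrt j$. Any pairing of some of these points is realized by disjoint tubes in the cube, each of length at most $C\sqrt j$.

Consequently, if a family of paths in a cubic lattice of mesh at least $C\sqrt j$ visits each vertex at most $j$ times, then the paths can be replaced by disjoint tubes which follow them within distance $C\sqrt j$ and are straight outside cubes of side $C\sqrt j$ around the vertices.
\end{lem}
\begin{proof}
Bend the six arrays so that they lie side by side, and face them with an array whose points are joined in adjacent pairs by U-turns. It remains to realize a permutation between two opposite square arrays. By K\"onig's theorem on bipartite graphs, it is a product of three permutations, each preserving all rows or all columns. A permutation of one row is realized in a slab of bounded thickness with three layers. Every tube starts in the first layer, moves sideways at its own height in the second, and finishes in the third. For the last statement, apply this at each vertex.
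\end{proof}

We also need \textit{gates}. A gate for $j$ disks is a stack of about $\sqrt j$ slabs of bounded thickness. Each slab contains about $\sqrt j$ concentric circles with radii comparable to $C\sqrt j$, which bound nested shallow bowls within the slab. If required, a narrow tongue extends each bowl over the larger circles to the side of the stack. The gate has diameter at most $C\sqrt j$. Along its axis there is a passage, wide enough for $j$ tubes, which crosses all $j$ disks once in a fixed order.

\section{Bounds on ropelength}\label{s:bounds}

Let $Q_n$ be the least perimeter of the convex hull of $n$ points in the plane at mutual distance at least $1$. Deleting an extreme point shows that $Q_8<Q_9$. A unit hexagon with its center and one more point of the triangular lattice shows that $Q_8\le7$. We do not need the exact value.

\begin{defin}
A \textit{tight curve} is the boundary of the planar $1$-neighborhood of the convex hull of eight points realizing $Q_8$. Its length is $\lambda=2\pi+Q_8$.
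\end{defin}

The tight curves form a compact set up to rigid motions. The \textit{cone} of a closed curve is the union of the segments joining it to its center of mass.

\begin{prop}\label{p:rigid}
There is $\delta_0>0$ with the following property. Let $A$ be a closed curve within $\mathcal C^1$-distance $\delta_0$ of a tight curve. Suppose that the cone of $A$ contains eight points at distance at least $1$ from each other and from $A$. Then $\len(A)\ge\lambda$, with equality only if $A$ is tight.
\end{prop}
\begin{proof}
The cone angle $\theta$ is at least $2\pi$, and if it equals $2\pi$ then $A$ is planar and convex \cite[Lemma 2.2]{AH}. In that case the claim is clear, because $A$ encloses the $1$-neighborhood of the convex hull of the points. Toward a contradiction, suppose that curves $A$ with $\theta>2\pi$ and $\len(A)\le\lambda$ converge to a tight curve $A_0$ around a polygon $H_0$.

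Extend the cone of $A$ to a complete $CAT(0)$ surface, and let $H$ be the convex hull of the eight points in it. Limits of these points lie in $H_0$, whose perimeter is the least possible, so $H\to H_0$. The unit normal of $A_0$ integrates to zero, so the center of mass of $A_0$ is the average of the nearest points on $\partial H_0$. It is therefore interior to $H_0$, and eventually the apex is interior to $H$. The exterior angles of $H$ then sum to $\theta$. Projecting $A$ onto the edges of $H$ and onto unit arcs around its vertices, as in \cite[Proposition 2.1]{CH}, gives
$$\len(A)\ge\per(H)+\theta.$$

Put $\kappa=2\pi/\theta$, and map the cone to the plane by multiplying the polar angle by $\kappa$. The images of the points have mutual distance at least $\kappa$. Let $\alpha$ be the angle between $\partial H$ and the radial direction, and let $I=\int_{\partial H}\sin^2\alpha\,ds$. Then
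$$\kappa Q_8\le\int_{\partial H}\sqrt{1-(1-\kappa^2)\sin^2\alpha}\;ds\le\per(H)-\kappa(1-\kappa)I.$$
Since $\theta-2\pi\ge2\pi(1-\kappa)$, it follows that
\begin{equation}\label{e:kappa}
\len(A)-\lambda\ge(1-\kappa)(2\pi-Q_8+\kappa I).
\end{equation}

Let $\rho$ be the greatest distance from the apex to a point of $H$. Twice the area of $H$ is $\int r\sin\alpha\,ds$, so $I\ge4\,\mathrm{area}(H)^2/(\rho^2\per(H))$ by the Cauchy--Schwarz inequality. Oler's inequality \cite{O} states that a planar set with mutual distances at least $1$ has at most $\frac2{\sqrt3}\mathrm{area}+\frac12\per+1$ points, where area and perimeter refer to its convex hull. Hence $\mathrm{area}(H_0)>3.03$. Every point of $A_0$ is within $\lambda/4$ of its center of mass, so in the limit $\rho\le\lambda/4-1<2.33$. Thus $\liminf I>0.96$, while $Q_8-2\pi<0.72$ and $\kappa\to1$. So the right side of \eqref{e:kappa} is eventually positive, a contradiction.
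\end{proof}

\section{Harnesses}\label{s:harness}

\subsection{Harnesses -- the idea}

A nearly tight ring around eight strands has no room for a ninth. It acts as a clamp, and a clamped unlink can behave like a knotted graph. With length trading, nothing keeps a single ring tight. We therefore use many rings, called \textit{collars}, any one of which is enough to clamp the whole link. Whenever a collar becomes slack we delete it, and we save more length than a tight collar has.

This is a profit only if the collars were cheap to put on. Normally each one costs more than its own length, because the strands through it must be lengthened. So we need strands that have to be long anyway. We attach many bulky \textit{loads} by \textit{leashes} to a small hub. The loads crowd each other, so most leashes must be long, and there is room for collars on them at almost no extra cost.

If no link of this kind is Gordian, we can delete half of the collars at a profit. From the resulting configuration we salvage the loads, attach new leashes and collars, and repeat. The loads are only moved rigidly, so we need to know nothing about their shape. Each round lowers the length by a definite amount, which cannot go on for long.

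\subsection{Harnesses -- the details}

Fix a positive integer $v$. The group of a two-component unlink maps onto the dihedral group of order $8$ by sending a basis of meridians to two generating reflections. This map is unique up to conjugation.

\begin{defin}
A \textit{load} is an unlink $U$ together with an element $\omega\in\pi_1(\R^3\setminus U)$, its \textit{hook}. The components of $U$ are divided into \textit{beads} and \textit{strings}, and there is at least one bead. Each bead $r$ is assigned a string $\sigma(r)$, and no string is assigned to more than $v$ beads. We require that for every bead $r$, the above map $\phi_r$ for the unlink $r\cup\sigma(r)$ sends $\omega$ to the non-trivial central element.
\end{defin}

This condition has two consequences.
\begin{itemize}
\item[(H1)] In the group of $r\cup\sigma(r)$, the hook is not conjugate to a power of a meridian. In particular it has infinite order.
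\item[(H2)] Loops outside a ball containing $r$ do not link $r$, so $\phi_r$ maps them into a subgroup isomorphic to $(\Z/2)^2$. On such loops, $\phi_r$ depends only on the mod $2$ homology class in the complement of the ball and of $\sigma(r)$.
\end{itemize}

We now define a \textit{harness} with exponent $Y\ge2$. Start with disjoint oriented disks, one for each \textit{marker} and two, called \textit{ears}, for each \textit{leash}. A marker is the boundary of its disk. The two ears of a leash end in narrow tongues that enter a ball, the \textit{knob} of the leash. The knobs are disjoint and otherwise miss the disks. Each knob contains a load $(U,\omega)$ and a band which avoids $U$, runs along $\omega^Y$, and joins the two tongues compatibly with their orientations. The leash is the boundary of the disk formed by its ears and this band.

The markers, leashes and loads form an unlink, the \textit{core}. Its group is the free product of the groups of the loads and one infinite cyclic group for each marker and each leash. We write $h$, $e$, $e'$ for loops which avoid the knobs and cross a marker disk, a first ear or a second ear once. For the two ears of a leash we have $e'=\omega^Ye\,\omega^{-Y}$, after replacing $\omega$ by its inverse if necessary. Let $\mathbf h$, $\mathbf e$, $\mathbf e'$ be the products of all letters of each kind, with the leashes in the same order in $\mathbf e$ and $\mathbf e'$.

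Next, group the leashes into pairs $\gamma_i^-,\gamma_i^+$, called \textit{ports}. Give each port a \textit{weight} $X_i$, a positive multiple of $6$. Writing $e_\pm,e'_\pm$ for the letters of its ears, put
$$a_i=(\mathbf h\,\mathbf e\,\mathbf e'^{-1}\mathbf h)^{X_i},\qquad u_i=w\big(e_-e'_-,\ e_+e'_+,\ a_ie_-e'_-a_i^{-1}\big).$$
Drag each knob along a path by an ambient isotopy, so that its two tongues trail behind it as a \textit{cable} of four strands. The path of $\gamma_i^-$ crosses the original disks according to the word $u_i$, and that of $\gamma_i^+$ crosses none. After these crossings, the two cables run side by side for a while. There we surround their eight strands by any number of parallel rings, the \textit{collars} of the port. The core and the collars make up the harness.

A harness is an unlink, because the last collar of a port can be pulled off over its two knobs, then the next one, and so on. Each collar also bounds a \textit{collar disk} which meets the core in eight points. Take a loop in this disk around one strand of each cable, and slide the two meridians back along the cables. This shows that the disk contains a loop representing
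\begin{equation}\label{e:z}
z=e_-\,u_i\,e_+\,u_i^{-1}
\end{equation}
in the group of the core.

\subsection{Short collars keep their grip}

Let $L$ be a thickly embedded link isotopic to a harness, and let $A$ be a collar within $\mathcal C^1$-distance $\delta_0$ of a tight curve. Let $\Delta$ be the convex hull of the projection of $A$ to its least squares plane. It depends continuously on $A$. By \textit{height} we mean distance from this plane. After decreasing $\delta_0$, the following hold.
\begin{itemize}
\item[(G1)] No other component passes over or under $\partial\Delta$ at height at most $\frac34$.
\item[(G2)] The other components do not meet $\Delta$ in nine points at mutual distance at least $1$.
\end{itemize}
The first follows from (T1). The second holds because otherwise $\per(\Delta)\ge2\pi+Q_9-C\delta_0$, whereas $\per(\Delta)\le\lambda+C\delta_0$.

Suppose that the other components meet $\Delta$ in eight \textit{clusters} at mutual distance at least $1$. By this we mean that each cluster is the intersection of $\Delta$ with a short arc, possibly a point, which has its ends on $\Delta$ and along which the link passes from one side of $\Delta$ to the other. By (T2), the convex hulls of these arcs have disjoint convex neighborhoods, each meeting the link in one monotone arc. Straighten these arcs. The resulting link meets $\Delta$ transversely in eight points. Up to isotopy of the pair, it does not depend on the small neighborhoods chosen, and it is the same for all nearby configurations of this kind.

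\begin{defin}
In this situation, $A$ \textit{grips} if the straightened core and $\Delta$ are ambient isotopic to the core of the harness and the collar disk of $A$, with the labels of the components preserved.
\end{defin}

The clusters of a gripping collar cut each leash of its port into two \textit{near arcs}, which go around the ears, and two \textit{far arcs}, which go through the knob.

\begin{lem}\label{l:height}
If $A$ grips, then every near or far arc reaches a height greater than $\frac34$ before it can cross over $\partial\Delta$ or return to $\Delta$.
\end{lem}
\begin{proof}
Otherwise, by (G1), some such arc $\beta$ stays on one side of $\Delta$, over $\Delta$, at height at most $\frac34$. Scaling its height toward zero moves it without meeting any other component. A far arc closed up in $\Delta$ represents $\omega^{\pm Y}\ne1$ in the complement of its load, so $\beta$ must be a near arc.

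Let $\beta'$ be a near arc of the other leash of the port. Regard $\beta\cup\beta'$ as a two-string tangle in $S^3\setminus\Delta$. Closing both arcs in $\Delta$ and retracting the cables gives the boundaries of two ears. These form an unlink, so both arcs are unknotted. Map the group of this unlink onto $S_3$ by sending the letters of the ears of $\gamma_i^-$ and $\gamma_i^+$ to $(12)$ and $(23)$. Since $6$ divides $X_i$, the word $a_i$ maps to $1$. By \eqref{e:S3}, $u_i$ then conjugates $(23)$ to $(12)$. So all loops near $\Delta$ map into $\langle(12)\rangle$, and the boundary of the tangle does not generate its group. Hence the tangle is not trivial. As its arcs are unknotted, it is not split.

On the other hand, consider the projection of $\beta$ to $\Delta$. If two points $p,q\in\beta$ have the same projection, then $|p-q|\le\frac34$, so the part of $\beta$ between them is short. This part projects into a disk of radius $\frac38$, all of whose points are closer than $1$ to $p$. So it does not wind around an endpoint of $\beta'$. It follows that the projection of $\beta$ is contained in a disk that misses both endpoints of $\beta'$. After its height is scaled down, $\beta$ lies in a thin ball over that disk, disjoint from $\beta'$. So the tangle is split, a contradiction.
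\end{proof}

\begin{prop}\label{p:grip}
A gripping collar has length at least $\lambda$, and its convex hull meets both leashes of its port. There is an absolute constant $\eta>0$ such that a gripping collar continues to grip during any isotopy through thickly embedded links in which its length is at most $\lambda+2\eta$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:height}, each of the eight strands runs from height $\frac34$ on one side of $\Delta$ to height $\frac34$ on the other. So it meets the cone of $A$, which is close to $\Delta$. A short arc between two of these eight points would have height less than $0.6$, so they are at mutual distance at least $1$. Proposition~\ref{p:rigid} gives $\len(A)\ge\lambda$. By its equality case and (T3), there is $\eta>0$ such that a gripping collar of length at most $\lambda+2\eta$ is within $\delta_0/2$ of a tight curve.

Now consider a time of the isotopy which is a limit of gripping times, or is sufficiently close to one gripping time. Then $A$ is within $\delta_0$ of a tight curve. By Lemma~\ref{l:height} and continuity, the core meets $\Delta$ in eight points which are separated from each other along the link by arcs reaching height greater than $0.6$. Put two intersection points with $\Delta$ in the same group if they are joined by an arc of height at most $0.6$. A short arc with ends on $\Delta$ has height less than $\frac12$, so different groups are at distance at least $1$. By (G2) there are exactly eight groups, and each has diameter less than $1$. Each is therefore spanned by a short arc. Comparing with the nearby gripping times, we see that the groups are clusters and that the straightened pair has the same type. So the set of gripping times is open and closed.
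\end{proof}

\subsection{What a single collar forces}

In this subsection we fix a gripping collar, with leashes $\gamma^\pm$ and weight $X_i$. We identify the core with that of the harness by the isotopy in the definition of gripping. The element $z$ of \eqref{e:z} is represented by a loop within distance $1$ of $\Delta$, which we also call $z$.

Let $\gamma$ be a leash of another port. We delete the loads of $\gamma^\pm$ and all leashes other than $\gamma$ and $\gamma^\pm$. Then $e_-=e'_-$ and $e_+=e'_+$, and we call these elements $x$ and $y$. Let $m$ and $m'=\omega^Ym\,\omega^{-Y}$ be the letters of the ears of $\gamma$. Then
\begin{equation}\label{e:words}
z=Z(x,y,a_ixa_i^{-1}),\qquad a_i=(\mathbf h\,p\,m\,m'^{-1}p^{-1}\mathbf h)^{X_i}
\end{equation}
for some $p\in\langle x,y\rangle$.

Both of the following proofs use the same observation. Let $\tilde P$ be a simply connected $3$-manifold containing three closed curves, whose complement has as its group the free group on their meridians. Suppose that a simply connected properly embedded surface misses the curves and separates one of them from a loop $\tilde z$. By van Kampen's theorem, $\tilde z$ then lies in a proper free factor.

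\begin{prop}\label{p:four}
Let $\Sigma$ be a round sphere which misses $z$ and is transverse to $\gamma$ and $\gamma^\pm$. Suppose that some marker lies inside $\Sigma$, and that some bead of $\gamma$ lies outside $\Sigma$ together with its string. If $\Sigma$ meets $\gamma^-\cup\gamma^+$ in fewer than $X_i/3$ points, then it meets $\gamma$ in at least four points.
\end{prop}
\begin{proof}
Suppose that $\Sigma$ meets $\gamma$ in zero or two points. Let $P$ be the complement of $\gamma$, the marker $h$, the bead and its string. Let $G=\pi_1(P)$, and let $\tilde P$ be the universal cover. A meridian of $\gamma$ has infinite order, so the lifts of $\Sigma\setminus\gamma$ are spheres or planes. We call them walls. The group $G$ acts on their dual tree.

The image of $a_i$ in $G$ is $\bar a=g^{X_i}$, where $g=hmm'^{-1}h$. No loop outside $\Sigma$ is conjugate to $g$, since $g$ links $h$. No loop inside $\Sigma$ is conjugate to $g$ either. Indeed, after $h$ is deleted, every loop inside $\Sigma$ is a power of a meridian of the unknot $\gamma$, whereas $g$ becomes a non-trivial commutator by (H1). So $g$ fixes no vertex of the tree. Every point of $\tilde P$ off the walls is therefore separated from its image under $\bar a$ by at least $X_i$ walls.

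The complement of all lifts of $\gamma^\pm$ in $\tilde P$ has as its group the kernel of $G*\langle x,y\rangle\to G$. This is free on the meridians $fxf^{-1}$ and $fyf^{-1}$ of the lifts, where $f\in G$. Keep only the three lifts with meridians $x$, $y$ and $t=\bar ax\bar a^{-1}$. The letters $x,y$ inside $a_i$ occur after prefixes with odd exponent sum in $h$, so they belong to discarded lifts. By \eqref{e:words}, a lift $\tilde z$ of $z$ represents $Z(x,y,t)$.

Choose a point on the first lift and its image under $\bar a$ on the third. Each of the at least $X_i$ walls between them separates one of them from $\tilde z$. By Lemma~\ref{l:whitehead} and the observation above, this wall meets one of the three lifts. So $\Sigma$ meets $\gamma^-\cup\gamma^+$ at least $X_i/3$ times, a contradiction.
\end{proof}

\begin{prop}\label{p:period}
Take finitely many disjoint closed cubes which miss $z$ and $\gamma^\pm$, and let $O$ be their complement. Let $V$ be a union of beads and strings, each inside one of the cubes and none belonging to $\gamma^\pm$. Then $G=\pi_1(\R^3\setminus V)$ is a free product with one factor for each cube.

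If the image $\omega\in G$ of the hook of $\gamma$ is not conjugate into a factor, then $\gamma$ contains an arc of length at most $2\,\len(\gamma)/Y$, with ends in $O$, which represents a conjugate of $\omega^{\pm1}$ when closed up in $O$.
\end{prop}
\begin{proof}
The free product decomposition holds because $O$ is simply connected. Delete all markers and pass to the universal cover of $\R^3\setminus V$. The walls are now the lifts of the boundaries of the cubes. Let $\tilde O$ be the lift of $O$ containing $\tilde z$. Keep the lifts of $\gamma^\pm$ with meridians $x,y$, and the lift $\tilde\gamma$ of $\gamma$ with meridian $m$. Then $m'$ is killed, and
$$\tilde z=Z(x,y,\hat m^{X_i}x\,\hat m^{-X_i}),\qquad\hat m=pmp^{-1}.$$
Since $x,y,\hat m$ is a basis, Lemma~\ref{l:whitehead} shows that no wall separates $\tilde\gamma$ from $\tilde z$. So $\tilde\gamma$ meets $\tilde O$. The same argument applies to the lift $\omega^Y\tilde\gamma$ with meridian $m'$. Hence $\tilde\gamma$ meets both $\tilde O$ and $\omega^{-Y}\tilde O$.

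The element $\omega$ translates along an axis in the dual tree of the walls. A path from $\tilde O$ to $\omega^{-Y}\tilde O$ covers $Y$ periods of this axis. So for some lift $O'$ of $O$, the curve $\tilde\gamma$ visits $O',\omega^{-1}O',\dots,\omega^{-(Y-1)}O'$ in order. Take the shortest of the $Y-1$ arcs between these visits.
\end{proof}

\section{A Gordian unlink exists}\label{s:exists}

\subsection{Crowds}

We choose parameters in the order
$$1/\eta\ \ll\ 1/\eps\ \ll\ X\ \ll\ \Lambda\ \ll\ T\ \ll\ K\ \ll\ 1/\beta\ \ll\ v\ \ll\ s\ \ll\ N,$$
each sufficiently large in terms of all earlier ones. Put
$$R=N^{1/3},\qquad k=\lceil\Lambda R\rceil,\qquad M=N/k.$$
There will be about $N$ beads in a region of radius about $R$, carried by about $M$ leashes with $k$ beads each. Note that $M\approx R^2/\Lambda$ and $MR\approx N/\Lambda$. The exponents of our harnesses will be
$$Y_0=v^2,\qquad Y_{t+1}=\lfloor\beta Y_t^2/v^2\rfloor\quad(0\le t<T).$$
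They decrease with $t$, but even $Y_T$ is as large as we like, since $v$ is chosen after $\beta$ and $T$.

\begin{defin}
A \textit{module} $Q$ of level $t$ is a cube of side $(1+\eps)s$ containing a load and $Y_t$ bands, thickly embedded together. Each band enters and leaves through a standard array in the bottom face, and represents the hook when closed up outside the cube. We write $\len(Q)$ for the total length of the load and the edges of the bands, and $b_Q$ for the number of beads. By (T1), $b_Q\le Cs^3$.

A \textit{crowd} of level $t$ is a family of such modules with distinct \textit{positions} $p_Q$ in a translate of $s\Z^3$, such that
$$|p_Q|\le KR,\qquad\Big(1-\frac t{2T}\Big)N\le\sum_Qb_Q\le2N.$$
Its \textit{cost} is
$$\sum_Q\len(Q)+\frac{4-\eps}{k}\sum_Qb_Q|p_Q|.$$
\end{defin}

The second term is about the length of the four-strand cables needed to reach the beads. A crowd has at most $CK^3N/s^3$ modules.

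\begin{lem}\label{l:start}
There is a crowd of level $0$ and cost at most $C_0N$, where $C_0$ is an absolute constant.
\end{lem}
\begin{proof}
Take two gates for $v^2$ disks, and join their tongues in pairs by straight bands of length $Cv$. The boundaries of the resulting disks are the strings. Put $v$ small beads around each band. They can be pulled off over the ends of the disks, so this is an unlink. Let the hook pass once through each gate. For a bead $r$, it represents a meridian of $\sigma(r)$ times the conjugate of such a meridian, or of its inverse, by a meridian of $r$. So $\phi_r$ sends it to the non-trivial central element.

This load has $v^3$ beads and fits into a cube of side $Cv$, together with $v^2$ bands along its hook. The total length is at most $Cv^3$. Fill a module with copies, connecting their bands in series. Then $b_Q\ge cs^3$ and $\len(Q)\le Cb_Q$. Place $\lceil N/b_Q\rceil$ such modules at the lattice points nearest to the origin. Their distances are at most $CR$.
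\end{proof}

\subsection{From a crowd to a harness}

\begin{prop}\label{p:assemble}
Given a crowd of level $t<T$ and cost $E$, there is a thickly embedded harness with exponent $Y_t$ and the following properties.
\begin{itemize}
\item[(a)] It contains all but at most $N/(4T)$ of the beads of the crowd. It has at least $XM$ markers and at most $CM$ leashes, each with at most $k$ beads.
\item[(b)] It has $n\ge cN/\Lambda$ collars, all tight and gripping.
\item[(c)] If port $i$ has $n_i$ collars, then $XMn_i/n\le X_i\le CXK$.
\item[(d)] Its core has length at most $E+C\eps n$.
\end{itemize}
\end{prop}
\begin{proof}
\textbf{Placing the modules.} Divide space into the Voronoi cones of a maximal $\eps$-separated set of directions. In each cone take a cubic lattice of mesh $s'=(1+3\eps)s$ whose first axis is the axis of the cone. Call its cubes \textit{slots}. Group the slots into cubical \textit{blocks} of side $b=qs'$, where $q=\lceil R/(Xs)\rceil$. So $b\approx R/X$, and $C_\eps b\le\eps R$. We use only the blocks that are at least $10b$ from the boundary of their cone and lie outside a central ball of radius $C_\eps b$. Within distance $\rho$ of the origin they fill all but a volume $C_\eps b\rho^2$.

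Sort the modules by $|p_Q|$ and the blocks by distance, and fill the blocks in order, with one module in the middle of each slot. The $j$-th module had $|p_Q|\ge(3j/4\pi)^{1/3}s-Cs$. Its new distance from the origin is therefore at most
\begin{equation}\label{e:place}
(1+3\eps)|p_Q|+C_\eps b.
\end{equation}
Gaps of width $2\eps s$ remain between the modules.

\textbf{Forming the loads.} Each block consists of $q^2$ rows parallel to the axis of its cone. Cut each row into runs of consecutive modules with between $k-Cs^3$ and $k$ beads, and pair consecutive runs into ports. Discard what is left over. This loses at most $2k$ beads per occupied row, hence at most $CK^3X\Lambda N/s^2\le N/(4T)$ in all.

Each run becomes the knob of one leash. Using a channel of width $C\sqrt{Y_t}$ along the row, connect the bands of its modules into one band that runs $Y_t$ times along the product of their hooks. This product is a hook for the union of their loads. The channels add length at most $CY_ts$ per module, hence at most $\eps MR$ in all.

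\textbf{Routing the cables.} For $0\le j,l<q$, let the $(j,l)$-th \textit{track} of a cone be the $1$-skeleton of its block lattice, translated by $s'(j+l,j,l)$. Each line of the slot lattice lies in exactly one track, and the $(j,l)$-th track runs along an edge of the $(j,l)$-th row of every block. Assign each port to the track of its row.

A row contains at most $Cs^2/\Lambda$ ports. Block by block, permute the rows so that the fullest rows go to the least used tracks. The numbers of ports on the tracks of a cone then differ by at most $Cs^2/\Lambda$. So each track has at most
$$CM/q^2+Cs^2/\Lambda\le CX^2s^2/\Lambda$$
ports, and \eqref{e:place} remains valid.

For each port, choose a staircase path in its track. It starts near the point where the axis of the cone leaves the central ball, stays within $5b$ of a straight segment, and ends between the two runs of the port. The cone has aperture at most $C\eps$, so the length $d_i$ of this path is at most $1+C\eps$ times the distance of either run from the origin, plus $C_\eps b$. Each vertex lies on three tracks. Since $CXs/\sqrt\Lambda\ll\eps s$, Lemma~\ref{l:route} turns the paths into disjoint tubes within the gaps. Their lengths are at most $(1+C\eps)d_i$, and at least half of each is straight. Each tube leaves the lattice through a spare terminal at its last vertex and branches to the two knobs.

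Let $D=2\sum_id_i$. Each slot holds at most $Cs^3$ beads, so half of the beads are at distance at least $cR$. Together with \eqref{e:place}, this gives
\begin{equation}\label{e:D}
cMR\le D\le\frac{1+C\eps}{k}\sum_Qb_Q|p_Q|+C\eps MR.
\end{equation}
Run the eight strands of port $i$ through its tube in a cross section realizing $Q_8$. Rearranging them into this position at one end, and back at the other, takes bounded length. Put tight collars on the straight parts at unit spacing, so that $cd_i\le n_i\le d_i\le CKR$. Then $n\ge cD$, which gives (b). Set $X_i=6\lceil XMn_i/n\rceil$. Then (c) holds, and $\sum X_i\le CXM$.

\textbf{The hub.} At the origin place three gates, holding $\lceil XM\rceil$ marker disks, the first ears and the second ears. Make their passages wide enough for $CXM$ tubes. Give each port a box of bounded size to which its four tongues lead. There the tongues widen, so that a cable can pass through each of them a bounded number of times. The cables start in these boxes.

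To spell $u_i$, the cable of $\gamma_i^-$ must visit its box a bounded number of times and pass through gates at most $CX_i$ times. Reserve a separate lane for each passage. Make all connections between lanes, tongues and boxes by Lemma~\ref{l:route}. The hub has diameter at most $C\sqrt{XM}\le b$, and it contains length at most $C(XM)^{3/2}\le\eps MR$. Finally, lead the cables from the hub to the cones in bundles of width $Cb$ inside the central ball, and distribute them to their tubes by Lemma~\ref{l:route}. This adds length at most $C_\eps b$ per cable.

The core has length at most $\sum\len(Q)+4(1+C\eps)D+C\eps MR$. By \eqref{e:D}, this is at most $E+C\eps D\le E+C\eps n$.
\end{proof}

\subsection{From a harness to a crowd}

\begin{prop}\label{p:extract}
Delete at most half of the collars from the harness of Proposition~\ref{p:assemble}. Let $L$ be a thickly embedded link isotopic to the result, all of whose collars grip. If the core of $L$ has length $E'\le C_0N$, then there is a crowd of level $t+1$ and cost at most $E'+\eps N/\Lambda$.
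\end{prop}
\begin{proof}
Write $Y=Y_t$ and $Y'=Y_{t+1}$, and let $S$ be the total length of the leashes and markers of $L$. Choose $\mu$ between $C\sqrt{Y'}$ and $2C\sqrt{Y'}$ with $s/\mu$ an integer, where $C$ is large enough for the use of Lemma~\ref{l:route} below. We will discard beads several times. By the order of the parameters, each of the losses is less than $N/(100T)$.

\textbf{Choosing a collar.} By (c), the weights of the ports that still have collars sum to at least $XM/2$. So one of these ports, with leashes $\gamma^\pm$, satisfies
\begin{equation}\label{e:port}
\len(\gamma^-\cup\gamma^+)\le\frac{2X_iS}{XM}\le CKk.
\end{equation}
Fix one of its collars and the loop $z$. Some marker $h$ has length at most $S/(XM)$. We move the origin to a point of $h$.

\textbf{Cutting into cells.} At most $CN/\mu$ beads have diameter greater than $\mu$, and at most $CvN/\sqrt s$ have a string of diameter greater than $\sqrt s$. Discard them. Divide space into cubical \textit{cells} of side $s$. By averaging over translations of this grid, we may assume that for at most $CN/\sqrt s$ of the remaining beads, the bead or its string comes within $10\mu$ of the boundary of a cell. Discard these as well. Also discard the beads of $\gamma^\pm$, and every bead for which it or its string lies in a cell that meets $\gamma^\pm$ or $z$. The first kind number at most $2k$, and by \eqref{e:port} the second kind number at most $CKks^3v$.

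Let $V$ consist of the remaining beads and their strings. We apply Proposition~\ref{p:period} to the cells containing $V$, slightly shrunk. If the hook of a leash is conjugate into the factor of one cell, then by (H1) all its remaining beads lie in that cell. Discard them, at a total loss of $Cs^3M$. Every other leash with remaining beads yields an arc representing its hook, which we call a \textit{hook arc}. There are at most $CM$ hook arcs, of total length at most $CN/Y$.

\textbf{Making room around the hook arcs.} The $20\mu$-neighborhood of the hook arcs has volume at most
$$\mathcal V=C(\mu^2N/Y+\mu^3M).$$
Discard the beads within $10\mu$ of the hook arcs. By (T1), there are at most $C\mathcal V$ of them. Each remaining bead $r$ lies in a ball $B_r$ of radius $2\mu$, centered on $r$, which is inside its cell and misses the hook arcs. The string of $r$ meets $B_r$. Otherwise every loop outside $B_r$ would be a power of a meridian of $\sigma(r)$ in the group of $r\cup\sigma(r)$, and the hook arc of its leash would contradict (H1). In particular, $r$ and its string lie in the same cell.

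If this string also comes within $4\mu$ of a hook arc, then it has length at least $\mu$ within $5\mu$ of the hook arcs. There are at most $C\mathcal V/\mu$ such strings, and we discard their beads. Since $\mu\le C\sqrt\beta\,Y/v$ and $Y\le v^2$, the last two losses are at most
$$C\mathcal V+Cv\mathcal V/\mu\le C\sqrt\beta\,N+C(\mu^3+v\mu^2)M.$$

\textbf{Estimating the distances.} Let $p_Q$ be the center of the cell $Q$, and let $b_Q$ be the number of beads remaining in it. For a leash $\gamma$ with remaining beads, let $d_\gamma$ be the largest $|p_Q|$ among their cells. Consider the spheres around the origin with radius less than $d_\gamma$. By \eqref{e:port} and the coarea formula, Proposition~\ref{p:four} applies to all of them, except for a set of radii of measure at most
$$\len(h)+\frac{3\,\len(\gamma^-\cup\gamma^+)}{X_i}+Cs\le\frac{7S}{XM}+Cs.$$
Hence $\len(\gamma)\ge4d_\gamma-CS/(XM)-Cs$. There are at most $CM$ leashes, each with at most $k$ beads. Summing over them and using $X\gg1/\eps$, we get
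\begin{equation}\label{e:transport}
\frac{4-\eps}k\sum_Qb_Q|p_Q|\le S+CMs.
\end{equation}
In particular, at most $C\Lambda N/K$ beads lie in cells with $|p_Q|>KR$. Discard them.

\textbf{Making new hooks.} Let $Q$ be a cell in which beads remain, and let $U_Q$ consist of these beads and their strings. It is a sublink of an unlink. Subdivide $Q$ into cubes of side $\mu$, and let $P$ be the union of those that meet $\partial Q$ or a hook arc. The set $P$ is connected, it has distance at least $2\mu$ from $U_Q$, and it misses the balls $B_r$ of the beads in $U_Q$.

Close up along $\partial Q$ all the pieces of hook arcs inside $Q$, and add them to get a mod $2$ cycle in $P$. For a bead $r$ of $U_Q$, the hook of its own leash maps to the non-trivial central element under $\phi_r$. All other hooks map to $1$, since they lie in other knobs of the harness. By (H2), $\phi_r$ sends our cycle to the non-trivial central element.

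Replace the cycle by a homologous one in the $1$-skeleton of $P$. Take each of its edges once and every other edge of $P$ twice. The resulting graph is connected and has even degrees, so it has an Euler circuit. By (H2), this circuit is a hook for $U_Q$. It visits each vertex at most six times. By Lemma~\ref{l:route}, we can run $Y'$ bands along it within distance $\mu$. This turns $Q$ into a module of level $t+1$.

In all cells together, at most $C(N/(Y\mu)+M)$ small cubes meet a hook arc. Each of the at most $CK^3N/s^3$ cells has at most $Cs^2/\mu^2$ small cubes on its boundary. So the total length of the new bands is at most
$$CY'\Big(\frac NY+\mu M+\frac{K^3N}{s\mu}\Big)\le\frac{\eps N}{2\Lambda},$$
where we used $Y'/Y\le\beta$. Fewer than $N/(4T)$ beads have been discarded, so the modules form a crowd of level $t+1$. Their loads have total length at most $E'-S$. With \eqref{e:transport}, the cost is at most $E'+\eps N/\Lambda$.
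\end{proof}

\subsection{A Gordian unlink and local minima}

Call a thickly embedded link \textit{good} if it is isotopic to a harness with at least one collar, and all its collars grip and have length at most $\lambda+2\eta$. Call a good link \textit{stuck} if no collar has length $\lambda+2\eta$ at any time of any $\eta$-isotopy starting from it.

\begin{prop}\label{p:stuck}
A stuck link exists.
\end{prop}
\begin{proof}
Suppose not. Given a good link with at least two collars, follow an $\eta$-isotopy until the first time a collar has length $\lambda+2\eta$, and delete that collar. By Proposition~\ref{p:grip} the result is good. It is shorter than the original link by at least $\lambda+\eta$.

Take a crowd of level $t<T$ and cost $E\le C_0N$. Build the harness of Proposition~\ref{p:assemble}, and delete $\lfloor n/2\rfloor$ collars in this way. Initially all collars had length $\lambda$, and those that remain have length at least $\lambda$. So the core now has length
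$$E'\le E+C\eps n-\eta\lfloor n/2\rfloor\le E-\eta n/4.$$
Proposition~\ref{p:extract} gives a crowd of level $t+1$ and cost at most
$$E-\eta n/4+\eps N/\Lambda\le E-c\eta N/\Lambda.$$
Starting from Lemma~\ref{l:start}, we reach a crowd of level $T$ and cost at most $C_0N-c\eta TN/\Lambda$. This is negative because $T\gg\Lambda/\eta$, a contradiction.
\end{proof}

\begin{thm}[A Gordian unlink with length trading exists]\label{t:main}
There are a thickly embedded unlink $L$ with at least two components and a number $\delta>0$ such that no $\delta$-isotopy takes $L$ to a separated link. Moreover, one component has length at least $\lambda$ throughout every $\delta$-isotopy of $L$.
\end{thm}
\begin{proof}
Consider thickly embedded unlinks with two distinguished components $A$ and $\gamma$ which have the following property for some $\delta>0$: throughout every $2\delta$-isotopy, $\len(A)\ge\lambda$ and the convex hull of $A$ meets $\gamma$. By Proposition~\ref{p:grip}, a stuck link is an example. Let $L$ be an example with the fewest components.

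Suppose that a $\delta$-isotopy takes $L$ to a separated link $L_1\cup L_2$. Then $A$ and $\gamma$ lie in the same part, say $L_1$. We can translate $L_2$ arbitrarily far away, perpendicular to a separating plane, through thickly embedded links. So every $\delta$-isotopy of $L_1$ is part of a $2\delta$-isotopy of $L$. Then $L_1$ is an example with fewer components, a contradiction.
\end{proof}

\begin{thm}\label{t:min}
For every sufficiently large $n$, there is a thickly embedded $n$-component unlink which is a local minimum and a sink for ropelength, but not a global minimum. It belongs to a Gordian pair.
\end{thm}
\begin{proof}
Let $L$ and $\delta$ be as in Theorem~\ref{t:main}. Let $\mathcal S$ be the set of links of length at most $\len(L)$ that can be reached from $L$ by a $\delta/2$-isotopy. No member of $\mathcal S$ is separated, so their diameters are bounded. By (T3) and Lemma~\ref{l:connect}, $\mathcal S$ is closed, and compact up to translations. Let $L_*$ be a shortest member.

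By Lemma~\ref{l:connect}, a shorter thickly embedded link close to $L_*$ would belong to $\mathcal S$. So would a shorter link reached from $L_*$ by a thick isotopy. Hence $L_*$ is a local minimum and a sink. Every component of a thickly embedded link has length at least $\pi$. Therefore both properties survive if we add any number of distant round circles of length $\pi$.

The resulting $n$-component unlink is not a global minimum. It has a component of length at least $\lambda>\pi$, whereas $n$ distant circles have total length $n\pi$. Enlarge these circles until their total length equals that of our link. No thick isotopy leads from our link to them, because it would restrict to a thick isotopy separating $L_*$. Since the lengths agree, a thick isotopy in the other direction could be reversed. So the two links form a Gordian pair.
\end{proof}

\end{document}
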